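# Logarithmic terms for quadrant walks: a short proof by mapping onto a rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider walks in the quarter plane with the four nearest-neighbour steps and a North-East step of weight $a>0$. Elvey Price, Nessmann and Raschel showed that the number of such walks with a given endpoint has a complete asymptotic expansion, that its coefficients are discrete polyharmonic functions, and that it contains logarithms. Their proof rests on theta functions and the Jacobi transformation. We give a short proof which uses neither. The maximum principle on a rectangle expresses the generating function as a series of cosecants, which is already an expansion at the critical point. The exponents and the logarithms are then read off from three real integrals.

## 1. Introduction and main results

Let $q(i,j;n)$ be the weighted number of $n$-step walks from the origin to $(i,j)$ that stay in the quadrant $\mathbb Z_{\ge0}^2$. For a large class of aperiodic step-sets, Denisov and Wachtel [8] proved an estimate of the form
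$$q(i,j;n)\sim v(i,j)\,\frac{\mu^n}{n^{\rho+1}},$$
where $v$ is a discrete harmonic function. Beyond this first term, two questions arise:

- In which scale of functions of $n$ does the expansion continue?
- Which equations do its coefficients satisfy, as functions of $(i,j)$?

Elvey Price, Nessmann and Raschel [9] answered both for the model with steps $\mathsf N,\mathsf E,\mathsf S,\mathsf W$ of weight $1$ and $\mathsf{NE}$ of weight $a>0$. Their main theorem states that
$$q(i,j;n)\sim\mu^n\sum_{k\ge1,\ \ell\ge m\ge0}v_{k,\ell,m}(i,j)\,\frac{(\log n)^m}{n^{k\rho+\ell+1}},$$
with $v_{k,\ell,m}$ polyharmonic of order $\ell-m+1$. They also found that logarithmic terms do occur.

### 1.1. Overview of the proof

We reprove these statements for every $a>0$; see Theorem 3. The proof has three steps.

1. A Schwarz–Christoffel integral provides a rectangle on which a simple modification of the generating function is real along three sides and purely imaginary along the fourth. It has a single pole, so the maximum principle identifies it (Proposition 1).
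2. At distance $s$ from the critical point, the width of the rectangle is analytic in $s$, while its height grows logarithmically. The generating function is therefore an analytic function of $s$ and $s^{r(s)}$, where $r$ is analytic and non-constant (Proposition 2).
3. Singularity analysis gives the expansion, and finite differences in $n$ give polyharmonicity.

The proof in [9] starts from a theta parametrisation of the whole kernel curve and a description of its level regions, both imported from earlier work. It continues the generating function meromorphically, extends the solution from small $t$ up to the critical point, and determines the limit of the nome there. It then applies Jacobi's identity and inverts several series.

None of these steps is needed here, for two reasons. Our rectangle is mapped into the disc of convergence of the counting series for *every* subcritical $t$, and all our parameters are explicit integrals depending on $t$. Apart from basic analysis, we use only the Schwarz–Christoffel theorem for a rectangle and the transfer theorems of singularity analysis. Both are stated where they are applied.

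### 1.2. Earlier literature

*Complete expansions.* The link between lower-order terms and polyharmonic functions appears in Chapon, Fusy and Raschel [6]. Nessmann [15] treated orbit-summable models, and Tarasov [16] has recent results in dimension one. The work closest to ours is [9], which discovered that the logarithms come from an exponent varying with $t$. Our final step is a condensed form of the comparison of coefficients in [9, 15].

*Invariants.* The functional equation (1) is from [4]. The decoupling (5) is due to Bernardi, Bousquet-Mélou and Raschel [3], and our function $J$ is, up to sign, that of [9]. The series in Proposition 1 is a classical expansion of a Jacobi elliptic function. That proposition is thus another form of the solution in [9, Prop. 3], and our contribution is its direct derivation.

*Boundary value problems.* The branch points of the kernel and the associated integrals are standard tools [10]. Restricting the kernel of a symmetric model to pairs $(x,\bar x)$ goes back to Cohen and Boxma [7]. Hoang, Raschel and Tarrago [13] used this idea to construct harmonic functions from a conformal map.

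*Elliptic integrals.* Lemma 3 is a form of the classical logarithmic behaviour of complete elliptic integrals; a similar computation appears in [11]. Studying a ratio of such integrals through its degenerate limits, as in Lemma 4, is familiar for quadrant walks [14] and for rotation numbers of integrable maps [2].

### 1.3. Notation

Let $S(x,y)=x+y+\frac1x+\frac1y+axy$, and let $\kappa\in(0,1)$ solve $a\kappa^3+\kappa^2=1$. Set
$$\mu=S(\kappa,\kappa)=\kappa+\frac3\kappa,\qquad t_c=\frac1\mu,\qquad \theta=\arccos\frac{\kappa^2-1}{2},\qquad \rho=\frac\pi\theta\in\Big(\frac32,2\Big).$$
Throughout, $\lambda=1/t$ and $s=1-t/t_c$. The generating functions are
$$Q_{i,j}(t)=\sum_{n\ge0}q(i,j;n)t^n,\qquad Q(x,y)=\sum_{i,j\ge0}Q_{i,j}(t)x^iy^j.$$
For a function $v$ on the quadrant, taken to be zero outside it, and for $i,j\ge 0$, put
$$Pv(i,j)=v(i+1,j)+v(i-1,j)+v(i,j+1)+v(i,j-1)+a\,v(i-1,j-1).$$
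Thus $q(\cdot\,;n+1)=Pq(\cdot\,;n)$. The Laplacian is $\triangle=P-\mu$, and $v$ is *$t_c$-polyharmonic of order $d$* if $\triangle^dv=0$. This is the operator used in the proof in [9, Sec. 4]; the definition displayed there has to be read with the steps reversed and with $1/t$ in place of $t$.

## 2. The generating function near the critical point

### 2.1. The kernel and its discriminant

For $0<t<t_c$, the series $Q(x,y)$ converges absolutely when $|x|,|y|\le\kappa$, since $Q(\kappa,\kappa)\le\sum_n(t\mu)^n$. Removing the last step of a walk, and using the symmetry of the model, gives
$$tK(x,y)Q(x,y)=txQ(x,0)+tyQ(y,0)-xy,\tag{1}$$
where the kernel is the symmetric polynomial
$$K(x,y)=xy\,(S(x,y)-\lambda)=x(1+ax)y^2+(1-\lambda x+x^2)y+x.$$
Its discriminant in $y$ is the monic quartic
$$D(x)=(1-\lambda x+x^2)^2-4x^2(1+ax)=x^2\,(f_+(x)-\lambda)(f_-(x)-\lambda),\tag{2}$$
where, for non-zero $x\ge-1/a$,
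$$f_\pm(x)=x+\frac1x\pm2\sqrt{1+ax}=\frac{(x\pm\sqrt{1+ax})^2}{x}-a.$$

**Lemma 1.** *For $\lambda>-a$, the polynomial $D$ has simple roots $0<x_1<x_4$ such that $D>0$ on $\mathbb R\setminus[x_1,x_4]$. For $\lambda>\mu$, its other two roots satisfy $x_1<x_2<\kappa<x_3<x_4$. For $\lambda=\mu$, both equal $\kappa$.*

*Proof.* On $(0,\infty)$ we have $f_-<f_+$, and both functions tend to $+\infty$ at the two ends. The function $f_-$ is strictly convex with minimum $-a$, so the equation $f_-=\lambda$ gives $x_1$ and $x_4$. The function $x^2f_+'(x)=x^2+ax^2/\sqrt{1+ax}-1$ is increasing. It vanishes at $\kappa$, because $\sqrt{1+a\kappa}=1/\kappa$. Since $f_+(\kappa)=\mu$, the equation $f_+=\lambda$ gives $x_2$ and $x_3$.

Finally, $D>0$ on $[-1/a,0)$ because $f_\pm\le-a$ there. For $x<-1/a$ and $x=0$, positivity is clear from the first expression in (2). ∎

The three integrals that govern the problem are
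$$L=\int_0^{x_1}\frac{\mathrm dx}{\sqrt D},\qquad W=\int_{\mathbb R\setminus[x_1,x_4]}\frac{\mathrm dx}{\sqrt D},\qquad H=\int_{x_1}^{x_2}\frac{\mathrm dx}{\sqrt{-D}}.$$
We define $H$ for $\lambda>\mu$ only. The integrals $L$ and $W$ satisfy $0<L<W$ and are analytic in $\lambda$ on all of $(-a,\infty)$. Indeed, simple roots depend analytically on $\lambda$, and rescaling $x$ by $x_1$ or $x_4$ fixes the endpoints of integration.

### 2.2. Parametrisation by a rectangle

In this subsection and the next, $t\in(0,t_c)$ is fixed, so that $\lambda>\mu$. We use the following case of the Schwarz–Christoffel theorem [1, Ch. 6, §2].

> If a real quartic $D$ has four distinct real roots, then a primitive of $D^{-1/2}$ maps the upper half-plane conformally onto the interior of a rectangle. It extends to a homeomorphism of the closures in the Riemann sphere, which sends the roots to the vertices.

We apply it to
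$$\phi(x)=\int_0^x\frac{\mathrm d\xi}{\sqrt{D(\xi)}}=x+O(x^2).$$
This map sends $x_1,x_2,x_4$ to $L$, $L+\mathrm iH$, $L-W$, so its image is $[L-W,L]+\mathrm i[0,H]$. Comparing the two horizontal sides gives
$$W=\int_{x_2}^{x_3}\frac{\mathrm dx}{\sqrt D}.\tag{3}$$
Let $X$ be the restriction of $\phi^{-1}$ to the smaller rectangle
$$R=[0,L]+\mathrm i[0,H].$$
As $\phi(\infty)<0$, the function $X$ is finite and continuous on $R$, and holomorphic inside. It vanishes only at $0$. Near $0$ it extends holomorphically, with real Taylor coefficients. Along the bottom, right and top sides, in this order, it increases through real values from $0$ to $X(\mathrm iH)$.

**Lemma 2.** *We have $K(X,\overline X)=0$ on the left side of $R$, and $|X|<\kappa$ on all of $R$.*

*Proof.* Near the origin $K=x+y+\cdots$, so the curve $K=0$ is locally a graph over the $x$-axis. On this graph $\partial_yK=\sqrt{D(x)}$ and $\partial_xK=\sqrt{D(y)}$, by the quadratic formula. Differentiating $K=0$ gives Euler's relation
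$$\frac{\mathrm dx}{\sqrt{D(x)}}+\frac{\mathrm dy}{\sqrt{D(y)}}=0,$$
so $\phi(y)=-\phi(x)$. Hence $K(X(z),X(-z))=0$ for small $z$. For small imaginary $z$ we have $X(-z)=\overline{X(z)}$. The function $\sigma\mapsto K(X(\mathrm i\sigma),\overline{X(\mathrm i\sigma)})$ is real-analytic on $(0,H)$ and vanishes near $0$. It therefore vanishes on $[0,H]$.

If $|x|=\kappa$, then $|S(x,\bar x)|\le\mu<\lambda$, so $K(x,\bar x)\neq0$. Since $X(0)=0$, continuity forces $|X|<\kappa$ on the left side. On the other three sides, $0\le X\le X(\mathrm iH)<\kappa$. The maximum principle concludes the proof. ∎

### 2.3. An explicit series for the generating function

For $0<|x|\le\kappa$, define
$$J(x)=\frac1x-\frac\lambda2+x+atxQ(x,0).\tag{4}$$
If $K(x,y)=0$ and $0<|x|,|y|\le\kappa$, then (1) gives
$$J(x)+J(y)=S(x,y)-\lambda=0.\tag{5}$$

**Proposition 1.** *Let $\omega=\pi/(2L)$. For $z\in R\setminus\{0\}$,*
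$$J(X(z))=\sum_{n\in\mathbb Z}\frac{\omega}{\sin\big(\omega(z+2\mathrm inH)\big)}.$$

*Proof.* By Lemma 2, the function $J\circ X$ is well defined. It is real on the bottom, right and top sides of $R$. It is purely imaginary on the left side, by (5) with $y=\bar x$. Moreover, $J(X(z))-1/z$ is continuous on $R$ and holomorphic inside.

The series, which we call $\Psi(z)$, has the same properties. It converges geometrically, and its only pole in $R$ is a simple pole at $0$, with residue $1$. Its behaviour on the four sides follows from
$$\Psi(\bar z)=\overline{\Psi(z)},\qquad \Psi(z)=\Psi(2L-z)=\Psi(z+2\mathrm iH)=-\Psi(-z).$$

Thus $(J\circ X-\Psi)^2$ is continuous on $R$, holomorphic inside, and real on the boundary. By the maximum principle applied to its imaginary part, it is constant. At the corner $\mathrm iH$, the difference $J\circ X-\Psi$ is both real and purely imaginary, so the constant is $0$. ∎

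Pairing the terms $n$ and $-n$, we obtain for $x$ near $0$
$$J(x)=\frac{\omega}{\sin(\omega\phi(x))}+4\omega\sin(\omega\phi(x))\sum_{n\ge1}\frac{w^n(1+w^{2n})}{1-2w^{2n}\cos(2\omega\phi(x))+w^{4n}},\qquad w=e^{-\pi H/L}.\tag{6}$$

### 2.4. Degeneration of the rectangle

In (6), $\omega$ is analytic at $s=0$, and $\phi$ is analytic in $(x,s)$ near $(0,0)$. Only the height $H$ remains to be understood.

**Lemma 3.** *For small $s>0$, we have $H=-\frac{W}{2\pi}\log s+B(s)$, with $B$ analytic at $0$.*

*Proof.* Since $x_1$ and $x_4$ are analytic at $s=0$, we may write
$$D(x)=(x-x_1)(x-x_4)\big((x-c)^2-4\eta\big),$$
where $c$ and $\eta$ are analytic at $s=0$, with $c(0)=\kappa$ and $\eta(0)=0$. By (2), $D(\kappa)$ has a simple zero at $s=0$. So does $\eta$, because $(\kappa-c)^2=O(s^2)$.

Put $h(x)=((x-x_1)(x_4-x))^{-1/2}$, fix a small $\varepsilon>0$, and split the integral $H$ at $c-\varepsilon-\eta/\varepsilon$. The first part stays away from $x_2$ and $x_3$, so it is analytic at $s=0$ for the same reason as $L$. The substitution $x=c-\zeta-\eta/\zeta$ turns the second part into
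$$I=\int_{\sqrt\eta}^{\varepsilon}h\Big(c-\zeta-\frac\eta\zeta\Big)\frac{\mathrm d\zeta}{\zeta}.$$
The function $h(c-\zeta-\zeta')$ is a convergent power series in $(\zeta,\zeta',s)$, symmetric in $\zeta$ and $\zeta'$. Replacing each product $\zeta\zeta'$ by $\eta$ gives
$$h\Big(c-\zeta-\frac\eta\zeta\Big)=h_0(s)+\sum_{n\ge1}h_n(s)\Big(\zeta^n+\frac{\eta^n}{\zeta^n}\Big),\tag{7}$$
where $h_0(s)$ and $G(\zeta,s)=\sum_{n\ge1}h_n(s)\zeta^n/n$ are analytic near the origin. Integrate term by term. The terms with $n\ge1$ cancel at the lower endpoint, where $\zeta=\eta/\zeta$. Hence
$$I=h_0\log\frac{\varepsilon}{\sqrt\eta}+G(\varepsilon,s)-G(\eta/\varepsilon,s),$$
which is $-\frac12h_0\log s$ plus a function analytic at $0$. Finally, averaging (7) over $|\zeta|=\sqrt\eta$ and using (3), we get
$$h_0=\frac1\pi\int_{x_2}^{x_3}\frac{h(x)\,\mathrm dx}{\sqrt{4\eta-(x-c)^2}}=\frac W\pi.\qquad∎$$

It follows that
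$$w=e^{-\pi B/L}\,s^{r(s)},\qquad\text{where}\quad r=\frac{W}{2L}\tag{8}$$
is analytic at $s=0$.

**Lemma 4.** *We have $r(0)=\rho$, and $r$ is not constant.*

*Proof.* At $s=0$ we have $D=(1-x/\kappa)^2\big((1-\kappa x)^2-4x/\kappa\big)$. The previous proof gives $W=\pi h(\kappa)=\pi\kappa/(2\sin\theta)$. Put $b=1+\kappa^2=2+2\cos\theta$. The substitution $x=\kappa u/(1+u)$ gives
$$\frac{\mathrm dx}{\sqrt D}=\frac{\kappa\,\mathrm du}{\sqrt E},\qquad E=1-2bu-b(4-b)u^2=\frac1{\sin^2\frac\theta2}-\Big(\cot\frac\theta2+2u\sin\theta\Big)^2.\tag{9}$$
Therefore
$$L=\frac{\kappa}{2\sin\theta}\int_{\cos(\theta/2)}^1\frac{\mathrm dy}{\sqrt{1-y^2}}=\frac{\kappa\theta}{4\sin\theta},\qquad r(0)=\frac\pi\theta=\rho.$$

The ratio $W/(2L)$ is analytic in $\lambda\in(-a,\infty)$, and $\rho<2$. So it suffices to show that this ratio tends to $2$ as $\delta=\lambda+a\downarrow0$. At $\delta=0$, the polynomial $D=(x^2-ax-1)^2$ has double roots $\xi_-<0<\xi_+$, and $\partial_\lambda D(\xi_\pm)=-4\xi_\pm^3\ne0$. Near $\xi_\pm$ we therefore have
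$$D(x)=\big((x-c_\pm)^2\mp\eta_\pm\big)\big((\xi_+-\xi_-)^2+O(|x-\xi_\pm|+\delta)\big),$$
with $c_\pm=\xi_\pm+O(\delta)$ and with $\eta_\pm>0$ of exact order $\delta$. Each side of each of the two points $\xi_\pm$ thus contributes
$$\frac{\log(1/\delta)}{2(\xi_+-\xi_-)}+O(1)$$
to $W$, and the rest of the integral is bounded. Only one of these four contributions belongs to $L$, namely the left side of $\xi_+$. Hence $W/(2L)\to2$. ∎

### 2.5. Series expansion at the critical point

**Proposition 2.** *For all $i,j\ge0$, there is a function $\Phi_{i,j}$, holomorphic near the origin of $\mathbb C^2$, such that for small $s>0$*
$$Q_{i,j}(t)=\Phi_{i,j}\big(s,s^{r(s)}\big).$$
*The derivative $\gamma$ of $\Phi_{0,0}$ in its second variable at the origin is positive.*

*Proof.* After multiplication by $x$, the right-hand side of (6) is holomorphic near the origin in the three independent variables $(x,s,w)$. By (4), its coefficient of $x^{i+2}$ is $atQ_{i,0}+\mathbf 1_{i=0}$. Together with (8), this proves the case $j=0$. The coefficient of $x^2w$ is $4\omega^2$, so $\gamma>0$. The general case follows by induction on $j$, since
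$$Q_{i,j+1}=\lambda(Q_{i,j}-\mathbf 1_{i=j=0})-Q_{i+1,j}-Q_{i-1,j}-Q_{i,j-1}-aQ_{i-1,j-1}.\qquad∎$$

As $s^{r(s)}\to0$ when $s\to0$ with $|\arg s|<\pi$, Proposition 2 continues $Q_{i,j}$ to a slit disc around $t_c$. There we have
$$s^{kr(s)}=s^{k\rho}\sum_{m\ge0}\frac{k^m(r(s)-\rho)^m}{m!}(\log s)^m,\tag{10}$$
and $(r(s)-\rho)^m$ is divisible by $s^m$. Inserting this in the Taylor expansion of $\Phi_{i,j}$, we find constants $g_{k,\ell,m}(i,j)$ such that, for every $p>0$,
$$Q_{i,j}(t)=(\text{a polynomial in }s)+\sum_{\substack{k\ge1,\ \ell\ge m\ge0\\ k\rho+\ell\le p}}g_{k,\ell,m}(i,j)\,s^{k\rho+\ell}(\log s)^m+O(|s|^p).\tag{11}$$

We also need to know that $t_c$ is the only dominant singularity. This is a standard consequence of aperiodicity (compare Cartwright [5] and [9, Lem. 5]), and a short proof is given in Appendix A.

**Lemma 5.** *Each $Q_{i,j}$ is analytic at every point $t\ne t_c$ with $|t|\le t_c$.*

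## 3. Asymptotics and polyharmonicity of the coefficients

Part (i) below is the main theorem of [9] (Theorem 4 there). Part (ii) shows that logarithms are present.

**Theorem 3.** *Let $a>0$.*

(i) *There are functions $v_{k,\ell,m}$, $t_c$-polyharmonic of order $\ell-m+1$, such that for all $i,j\ge0$ and all real $p>0$,*
$$q(i,j;n)=t_c^{-n}\sum_{\substack{k\ge1,\ \ell\ge m\ge0\\ k\rho+\ell+1<p}}v_{k,\ell,m}(i,j)\,\frac{(\log n)^m}{n^{k\rho+\ell+1}}+O\Big(t_c^{-n}\Big(\frac{\log n}{n}\Big)^p\Big).\tag{12}$$
*If $\rho=M/N$ in lowest terms, the sum is restricted to $k\le N$.*

(ii) *Let $\nu\ge1$ be the order of vanishing of $r(s)-\rho$ at $0$, which is finite by Lemma 4. Then $v_{1,0,0}(0,0)>0$ and $v_{1,\nu,1}(0,0)\ne0$.*

We use two facts from singularity analysis [12, Sec. VI.2 and Thm. VI.3].

- For real $\alpha$ and an integer $m\ge0$, the coefficient $[z^n](1-z)^\alpha(\log(1-z))^m$ has a complete asymptotic expansion in the functions $n^{-\alpha-1-d}(\log n)^{m'}$, with integers $d\ge0$ and $0\le m'\le m$. The coefficient of $n^{-\alpha-1}(\log n)^m$ is $(-1)^m/\Gamma(-\alpha)$.
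- Let $f$ be holomorphic in a domain $\{|z|<1+\varepsilon,\ z\neq 1,\ |\arg(z-1)|>\psi\}$, with $\varepsilon>0$ and $0<\psi<\pi/2$. If $f(z)=O(|1-z|^p)$ there as $z\to1$, then $[z^n]f=O(n^{-p-1})$.

*Proof.* **The expansion.** If $\rho=M/N$, first relabel each term $(k,\ell,m)$ of (11) with $k>N$ as $(k-N,\ell+M,m)$, repeating until $k\le N$. This preserves the condition $\ell\ge m$. In all cases, distinct pairs $(k,\ell)$ now give distinct exponents $k\rho+\ell$. Hence asymptotic expansions in the functions
$$F_{k,\ell,m}(n)=n^{-k\rho-\ell-1}(\log n)^m$$
are unique.

By Lemma 5, the continuation to the slit disc, and compactness, $Q_{i,j}(t_cz)$ is holomorphic in a domain of the above shape. Applying the two facts to (11) gives (12). The terms with $k\rho+\ell+1\ge p$ are absorbed in the error, because $m\le\ell<p$ in the case of equality.

**Polyharmonicity.** The functions $u_n=t_c^{\,n}q(\cdot\,;n)$ satisfy
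$$\triangle u_n=\mu(u_{n+1}-u_n).$$
So $\triangle^du_n$ is $\mu^d$ times the $d$-th forward difference of $u_n$ in $n$. Since (12) holds to every order, we may take these differences term by term.

By Taylor's formula, $F_{k,\ell,m}(n+1)-F_{k,\ell,m}(n)$ expands in functions $F_{k,\ell',m'}$ with $\ell'>\ell$ and $m'\le m$. Each difference thus raises $\ell-m$ by at least one, and the expansion of $\triangle^du_n$ contains only terms with $\ell-m\ge d$. On the other hand, the coefficient of $F_{k,\ell,m}$ in this expansion is $\triangle^dv_{k,\ell,m}$. Taking $d=\ell-m+1$ completes the proof of (i).

**The logarithms.** Write $r(s)=\rho+r_\nu s^\nu+\cdots$, with $r_\nu\neq0$. By Proposition 2 and (10), the first singular term of $Q_{0,0}$ is $\gamma s^\rho$, and its first logarithmic term is $\gamma r_\nu s^{\rho+\nu}\log s$. All other logarithmic terms carry a strictly higher power of $s$, and terms without $\log s$ produce no $\log n$. Since $\rho\in(\frac32,2)$, we conclude that
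$$v_{1,0,0}(0,0)=\frac{\gamma}{\Gamma(-\rho)}>0,\qquad v_{1,\nu,1}(0,0)=-\frac{\gamma\,r_\nu}{\Gamma(-\rho-\nu)}\ne0.\qquad∎$$

**Remark.** It is observed in [9] that the first possible logarithmic term is present exactly when $a\ne\sqrt2$. In our notation, $\nu=1$ if and only if $a\neq\sqrt2$. Theorem 3 does not depend on this fact, which we recover in Appendix B.

## Appendix A. Proof of Lemma 5

Let $P$ act on the space of functions on the quadrant with finite norm $\|v\|=\sum|v(i,j)|\kappa^{i+j}$. The norm of a non-negative matrix on this space is the supremum of its weighted column sums, so $\|P\|\le\mu$.

The loops $(\mathsf E,\mathsf W)$ and $(\mathsf{NE},\mathsf W,\mathsf S)$ are allowed from every point of the quadrant. Hence $P^2-1$ and $P^3-a$ are non-negative matrices, of norms at most $\mu^2-1$ and $\mu^3-a$. A spectral value $\zeta$ of $P$ with $|\zeta|=\mu$ therefore satisfies
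$$|\zeta^2-1|\le|\zeta^2|-1,\qquad|\zeta^3-a|\le|\zeta^3|-a.$$
So $\zeta^2$ and $\zeta^3$ are positive reals, and $\zeta=\mu$. Consequently $(1-tP)^{-1}$ is analytic at each $t\ne t_c$ with $|t|\le t_c$. The same holds for $Q_{i,j}(t)=\big((1-tP)^{-1}\mathbf 1_{(0,0)}\big)(i,j)$. ∎

## Appendix B. The first logarithmic term

Keep the notation of (9), and put $g=b(4-b)$. At $\lambda=\mu$,
$$\partial_\lambda\frac{\mathrm dx}{\sqrt D}=\kappa^2\,\frac{u(1+u)(1-bu-2u^2)}{E^{3/2}}\,\mathrm du=\kappa C\,\frac{\mathrm dx}{\sqrt D}+\kappa^2\,\mathrm d\Big(\frac{p_0+p_1u+p_2u^2+p_3u^3}{\sqrt E}\Big),$$
provided that the constants $C,p_0,\dots,p_3$ satisfy
$$\begin{aligned}u(1+u)(1-bu-2u^2)={}&CE+p_0(b+gu)+p_1(1-bu)\\&+p_2(2u-3bu^2-gu^3)+p_3(3u^2-5bu^3-2gu^4).\end{aligned}$$
Comparing coefficients gives, in turn,
$$gp_3=1,\quad gp_2=b+2-5bp_3,\quad gC=b-1+3p_3-3bp_2,\quad 4bp_0=1+bC-2p_2,$$
and $p_1=-C-bp_0$. In particular,
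$$p_0=\frac{(b-1)(b-2)(2b-3)}{2b^2(4-b)^3}.$$

By (3), $\pm2W$ is the integral of $\mathrm dx/\sqrt D$ along a fixed small circle around $\kappa$. Likewise, $2L$ is its integral along a fixed loop from $0$ around $x_1$, after which the square root has changed sign. Therefore, at $\lambda=\mu$,
$$\partial_\lambda W=\kappa CW,\qquad\partial_\lambda L=\kappa CL-\kappa^2p_0,\qquad r'(0)=\frac{\mu\rho\kappa^2p_0}{L}.$$
As $1<b<2$, the derivative $r'(0)$ vanishes exactly when $b=\frac32$, that is, when $a=\sqrt2$.
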